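\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\tc}{\tilde c}
\newcommand{\td}{\tilde d}

\begin{document}

\title{The Price of Variability and the Value of Memory\\ in Present-Biased Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penalty fees can keep a present-biased person on course, but her bias need not be the same from day to day.
We study this problem in the graphical model of Kleinberg and Oren, for a bias that varies in a set with minimum $a$, maximum $b$ and range $\tau=b/a$.
Albers and Kraft bounded both the resulting loss of efficiency and the approximation ratio by $1+\tau$, and ruled out constant ratios unless ${\rm NP}={\rm ZPP}$.
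We determine both quantities up to absolute constants for every bias set, assuming ${\rm P}\ne{\rm NP}$ for the second.
For fixed $b<1$ and growing $\tau$ both equal $(1+o(1))\frac{-\ln(1-b)}{b}\frac{\tau}{\ln\tau}$.
In terms of the number $n$ of nodes, the best polynomial time ratio is $n^{1/2-o(1)}$.
We then show that one bit of memory removes these barriers.
Collecting only the first fee a person incurs is optimal among all history-dependent penalties, the optimum can be computed in polynomial time, and the loss drops to at most $1/(1-b)$ regardless of $\tau$.
A similar bound on the loss holds for quasi-hyperbolic agents whose degree of naivety varies as well.
\end{abstract}

\section{Introduction}

Late fees and cancellation charges exist because people who intend to do something often put it off when the time comes.
Whoever sets such fees faces a moving target, since the same person may be far-sighted on one day and impulsive on the next.
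The fees must steer her on every kind of day, and yet the prospect of paying them must never make her give up.

As an example, suppose that Carol takes a course with three modules.
At the start of each module she decides, at no immediate cost, between $30$ daily exercises of effort $1$ and a single night of cramming of effort $10$.
Each day she discounts future efforts and the final reward by either $1/10$ or $1/2$.
Left alone she always opts for cramming, and it takes a reward of $120$ to be sure that she goes through with it.
A fee just above $10$ on each decision to cram makes her choose the exercises.
But she still \emph{plans} to cram in later modules, and so she expects to pay all later fees.
At her first exercise she may therefore demand a reward of $10+29+20+20=79$.

Now let the three fees be just above $17.5$, $15$ and $10$, and announce that nobody is fined more than once.
Carol again does all exercises and pays nothing.
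However, her plan for the last two modules now costs $15+10+10=35$ instead of $40$, and a reward just above $74$ suffices.
The saving comes from fees that pile up only in her imagination.
We show that this effect can be very large, and that it is the source of the computational hardness of penalty design.

\subsection{Related Work}

Kleinberg and Oren~\cite{KO} cast the present-biased agents of Akerlof~\cite{A} and Laibson~\cite{L} as walkers in a task graph and asked how to motivate them.
If the designer deletes edges, the problem is NP-hard~\cite{T} and its best approximation ratio is $\Theta(\sqrt n)$~\cite{AK1}.
Parameterized versions are studied in~\cite{FS,BDIS}.
If she charges fees and knows the bias, the problem is still NP-hard but has a $2$-approximation~\cite{AK2}.
Gravin et al.~\cite{GILP} introduced a bias that is redrawn at random in every step.

Our starting point is the work of Albers and Kraft on robust fees~\cite{AK3}.
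They prove that an unknown but fixed bias costs a factor of at most $2$ in the reward.
For a bias that varies within a set $B$ of range $\tau$ they call the corresponding factor the \emph{price of variability}.
They bound it by $1+\tau$ and give examples with $1\in B$ in which it approaches $\tau/2$.
They also give a $(1+\tau)$-approximation, solve the case $1\in B$ exactly, and show that for unbounded $\tau$ no constant ratio is possible unless ${\rm NP}={\rm ZPP}$.
To our knowledge these bounds have not been improved.

In contract theory it is well known that a naive agent can be offered one course of action that she expects to take and another that she actually takes~\cite{HK,EFS,GZ}.
Our history-dependent fees use this idea.
Our setting differs in that both courses must be found in a given graph, the designer can only add costs, and the bias changes adversarially.

\subsection{Incentive Design with Static Fees}

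Section~\ref{sec:static} treats the model of~\cite{AK3}.
Let $a=\min B$ and $b=\max B<1$, and define
\[
\kappa=\Bigl\lceil\frac{\ln(1+\tau)}{-\ln(1-b)}\Bigr\rceil,\qquad \Phi=\frac1{a(\kappa+1)}.
\]
We give an $11\Phi$-approximation and prove that every ratio below $\Phi$ is NP-hard, for each fixed $B$.
The worst-case price of variability lies between $\Phi/2$ and $11\Phi$.
For fixed $b$ and $\tau\to\infty$ these gaps close, and both quantities equal
\[
(1+o(1))\,\Phi=(1+o(1))\,\frac{-\ln(1-b)}{b}\cdot\frac{\tau}{\ln\tau}.
\]
For $b=1$ the worst-case price is exactly $\tau$.
If $B$ is part of the input, a ratio of $1+\sqrt n$ is attainable and a ratio of $n^{1/2-\varepsilon}$ is NP-hard.
Thus variability erases the computational advantage that fees have over edge deletion.

\subsection{Incentive Design with One-Time Fines}

In Section~\ref{sec:memory} a fee may depend on everything the agent has done so far.
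Although such a scheme can have exponential size, the simple rule from Carol's course is always optimal.
The best reward can be computed exactly in polynomial time for every $B$.
This includes the case of a known bias, where static fees are NP-hard to optimize.
The price of variability falls to at most $1/(1-b)$, which is tight as $a\to0$.
For $b=1/2$, for instance, one bit of memory reduces it from about $2\tau/\log_2\tau$ to $2$.
Finally, we prove a bound independent of $\tau$ for agents who also discount exponentially and are partly aware of their bias.

\section{The Model}

A \emph{task graph} is a directed acyclic graph $G=(V,E)$ with $n$ nodes, rational edge costs $c\ge0$, a start $s$ and a target $t$ that is reachable from every node.
We write $\Gamma(v)$ for the set of successors of $v$ and $d(v)$ for the cost of a cheapest path from $v$ to $t$.
An edge of cost $0$ is \emph{free}.
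To exclude a trivial case we assume $d(s)>0$.

\subsection{Cost Configurations}

A \emph{cost configuration} $\tc$ adds a fee $\tc(e)\ge0$ to each edge.
Let $c'=c+\tc$, and let $\td(v)$ be the distance from $v$ to $t$ under $c'$.
A reward $r$ is placed at $t$.
An agent at $v\ne t$ with current bias $\beta\in(0,1]$ looks for an edge $(v,w)$ of minimum \emph{perceived cost} $c'(v,w)+\beta\td(w)$.
She takes such an edge if the minimum is at most $\beta r$, and quits otherwise.
In particular, she quits whenever $\td(v)>r$.

The bias set $B\subset(0,1]$ is a finite union of closed intervals, possibly single points, with rational endpoints.
Throughout, $a=\min B$, $b=\max B$, $\tau=b/a$ and $q=1-b$.
We call $\tc$ \emph{motivating} if the agent reaches $t$ however her bias is chosen from $B$ at each node and however ties are broken.
Let $r(G,B^V)$ be the infimum of the rewards that admit a motivating configuration.
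If $B=\{\beta\}$, we write $r(G,\{\beta\})$.

\begin{definition}[\cite{AK3}]
VPB-OPT is the problem of computing $r(G,B^V)$.
The \emph{price of variability} is $r(G,B^V)/\sup_{\beta\in B}r(G,\{\beta\})$.
We denote its supremum over all task graphs by $\Pi(B)$.
\end{definition}

As in~\cite{AK2,AK3}, a \emph{minmax path} is an $s$-$t$ path $P$ that minimizes $\max_{(v,u)\in P}\{c(v,u)/a+d(u)\}$.
Let $\mu$ be this minimum.
Fees never lower a perceived cost, so $d(s)\le\mu\le r(G,\{a\})\le r(G,B^V)$.

One inequality underlies most of our lower bounds.
If $(v,u)$ has minimum perceived cost for the bias $b$, then $c'(v,w)+b\td(w)\ge c(v,u)+b\td(u)$ and hence
\begin{equation}\label{eq:basic}
c'(v,w)+\td(w)\ \ge\ c(v,u)+b\,\td(u)+q\,\td(w)\qquad\text{for all }w\in\Gamma(v).
\end{equation}

\subsection{Regions}

We first show that the designer only has to decide which nodes the agent may visit.
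A \emph{region} is a set $W\subseteq V$ that contains $s$, $t$ and a successor of each of its nodes other than $t$.
Given $W$, define $x(t)=0$ and $x(v)=\min_{w\in\Gamma(v)}\{c(v,w)+x(w)\}$ for $v\notin W$.
For $v\in W\setminus\{t\}$ define
\begin{equation}\label{eq:x}
L(v)=\min_{u\in\Gamma(v)\cap W}\{c(v,u)+bx(u)\},\qquad
x(v)=\min_{w\in\Gamma(v)}\max\{c(v,w)+x(w),\,L(v)+qx(w)\}.
\end{equation}
If $w\in W$, the first term attains the maximum.
So $x(v)\le c(v,w)+x(w)$ holds for every edge that does not lead from $W$ to its complement.
Finally, let
\[
r(W)=\max_{v\in W\setminus\{t\}}\ \min_{u\in\Gamma(v)\cap W}\{c(v,u)/a+x(u)\}.
\]
The next proposition extends the path-and-fence construction of~\cite{AK2} to a variable bias.

\begin{proposition}\label{prop:region}
It holds that $r(G,B^V)=\min_W r(W)$.
Given $W$ and $\varepsilon>0$, a configuration that is motivating for the reward $r(W)+n\varepsilon$ can be computed in polynomial time.
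Here $n$ may be replaced by any bound on the number of edges of a path.
\end{proposition}

\begin{proof}
Let $\tc$ be motivating for $r$, and let $W$ be the set of nodes the agent can visit.
This is a region.
At each $v\in W\setminus\{t\}$ the edge chosen with bias $b$ leads into $W$.
Hence (\ref{eq:basic}) gives $x\le\td$ by induction in reverse topological order.
The edge $(v,u)$ chosen with bias $a$ also leads into $W$, and it satisfies $c(v,u)/a+\td(u)\le r$.
Thus $r(W)\le r$.

Conversely, let $W$ be a region and write $y^+=\max\{y,0\}$.
Process the nodes $v\in W\setminus\{t\}$ in reverse topological order.
Choose $u\in\Gamma(v)\cap W$ minimizing $c(v,u)+b\td(u)$, and set
\[
\tc(v,w)=\varepsilon+\bigl(c(v,u)-c(v,w)+b(\td(u)-\td(w))^+\bigr)^+\qquad\text{for }w\in\Gamma(v)\setminus W.
\]
All other fees are $0$.
Every bias $\beta\le b$ strictly prefers $(v,u)$ to these edges, so the agent stays in $W$.
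Moreover, every $w\in\Gamma(v)$ satisfies
\[
\td(v)\le\varepsilon+\max\{c(v,w)+\td(w),\ c(v,u)+b\td(u)+q\td(w)\}.
\]
To see this, use the edge $(v,w)$ if $w\in W$ or $\td(w)\le\td(u)$, and use $(v,u)$ otherwise.
By induction $\td(v)\le x(v)+j\varepsilon$, where $j$ is the largest number of edges on a path from $v$ to $t$.
Since $\beta\ge a$, each node of $W\setminus\{t\}$ has an edge of perceived cost at most $\beta(r(W)+n\varepsilon)$.
\end{proof}

\section{Static Fees}\label{sec:static}

Unless stated otherwise, we assume $b<1$ in this section.
Note that $\kappa$ is the least integer with $q^\kappa\le1/(1+\tau)$.

\subsection{An Approximation Algorithm}

Like the algorithms of~\cite{AK2,AK3}, ours starts from a minmax path and a tree of cheapest paths.
It lets the agent take every shortcut that consists of light edges.
Each remaining shortcut contains a heavy edge, so a cheap plan meets only few fees.

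\begin{algorithm}[ht]
\caption{\sc LightShortcuts}
$P\gets$ a minmax path; $\mu\gets$ its value\;
\lForEach{$v\ne t$}{$\varsigma(v)\gets$ the successor of $v$ on a cheapest path to $t$}
\ForEach{$h\in\{0\}\cup\{c(e)\mid e\in E\}$}{
$W_h\gets$ the nodes of $P$\;
\ForEach{$v\ne t$ in reverse topological order}{
\lIf{$d(v)\le\mu$, $c(v,\varsigma(v))\le h$ and $\varsigma(v)\in W_h$}{add $v$ to $W_h$}}}
\Return the region of least $r(W)$ among the sets $W_h$, the path $P$ and a cheapest $s$-$t$ path\;
\end{algorithm}

\begin{theorem}\label{thm:alg}
{\sc LightShortcuts} runs in polynomial time and returns a region $W$ with
\[
\frac{r(W)}\mu\le\frac1{a(k+1)}+\frac2{q^k}\qquad\text{for every integer }k\ge0.
\]
In particular, $r(W)/\mu\le11\Phi$, and $r(W)/\mu\le(1+o(1))\Phi$ for fixed $b$ and $\tau\to\infty$.
Furthermore, $r(W)/\mu\le1+\sqrt n$, even if $b=1$.
\end{theorem}

\begin{proof}
The running time is clear.
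Scale the costs so that $\mu=1$.
Then all nodes of $P$ have $d\le1$, and all its edges cost at most $a$.
Call an edge \emph{heavy} if it costs more than $1/(k+1)$, and consider the region $W_h$ whose threshold excludes exactly the heavy edges.
A \emph{gate} is a node $v\in W_h\setminus\{t\}$ with $\varsigma(v)\notin W_h$.
All gates lie on $P$.

For $d(v)\le1$, let $j(v)$ count the gates on the path $v,\varsigma(v),\varsigma(\varsigma(v)),\ldots,t$.
After each gate this path has to reenter $W_h$, which it can only do along a heavy edge.
Its cost is at most $1$, so $j(v)\le k$.
Let $M=2q^{-k}$.
We show by induction that all $v$ with $d(v)\le1$ satisfy
\[
x(v)\le d(v)+M(1-q^{j(v)})\le M-1.
\]
The second inequality follows from $j(v)\le k$.
For the first, which is trivial at $t$, let $w=\varsigma(v)$.
By induction $c(v,w)+x(w)$ obeys the bound, and this suffices if $v$ is not a gate.
If $v$ is a gate, its successor on $P$ shows that $L(v)\le a+b(M-1)\le bM$.
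Therefore
\[
L(v)+qx(w)\le bM+qd(w)+M(q-q^{j(v)})\le d(v)+M(1-q^{j(v)}),
\]
which completes the induction.
Each node of $W_h\setminus\{t\}$ has an edge into $W_h$ of cost at most $\max\{a,1/(k+1)\}$.
Hence $r(W_h)\le1/(a(k+1))+M$, as claimed.

For $k=\lfloor(\kappa-1)/2\rfloor$ we have $\kappa+1\le3(k+1)$ and $q^{-k}\le\sqrt{1+\tau}$.
Since $-\ln q\ge b$, we also have $1/\Phi\le(2+\ln(1+\tau))/\tau$.
The function $\sqrt{1+\tau}\,(2+\ln(1+\tau))/\tau$ is decreasing and less than $4$ at $\tau=1$.
This gives the bound $3\Phi+8\Phi$.
For the asymptotic bound take $k=\lfloor(\ln\tau-2\ln\ln\tau)/(-\ln q)\rfloor$.
Then $k=(1-o(1))\kappa$ and $q^{-k}\le\tau/\ln^2\tau=o(\Phi)$.

The last claim uses the balancing argument of~\cite{AK1}.
The region $P$ has value at most $1+na$, and a cheapest path has value at most $d(s)/a\le1/a$.
The smaller of these is at most $1+\sqrt n$.
\end{proof}

\subsection{Hardness for a Fixed Bias Set}

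Our lower bounds use three components.
A \emph{trap} is a node other than $t$ whose outgoing edges all cost at least $1$.
If $r<1/a$, an agent with bias $a$ quits there.

A \emph{corridor} of length $\Delta$ with \emph{lure} $z$ is a row of $\lceil\Delta/\eta\rceil$ nodes, where $\eta>0$ is a small step size.
Each node has a free edge to $z$ and an edge of cost $\eta$ to the next node.
The last such edge leads to the \emph{exit}, and the first node is the \emph{entry}.
This component comes from~\cite{AK2}.
Under any configuration,
\begin{equation}\label{eq:corlow}
\td(\text{entry})\ge\min\{\td(z),\ \Delta+\td(\text{exit})\}.
\end{equation}
If a region contains a corridor and its exit, then (\ref{eq:x}) with $w=z$ shows inductively that for every $X$
\begin{equation}\label{eq:corup}
x(z)\le X-\eta/q\ \text{ and }\ x(\text{exit})\le X\quad\Longrightarrow\quad x\le X\text{ on the corridor}.
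\end{equation}

A \emph{block} with lure $z$ starts with a \emph{junction} $v$ that has two free edges.
One leads to a private trap $w$, whose outgoing edge is specified later.
The other leads to a corridor of length $1/a$ with lure $z$, through which the block is left.
Given $\tc$, the junction is \emph{closed} if the edge into the corridor has minimum perceived cost for the bias $b$, and \emph{open} otherwise.
By (\ref{eq:basic}) and (\ref{eq:corlow}), a closed junction satisfies
\begin{equation}\label{eq:block}
\td(v)\ge\min\{M,\ bM+q\td(w)\}\qquad\text{for all }M\le\min\{\td(z),1/a\}.
\end{equation}
A walk is \emph{safe} if it contains no trap and no open junction.
If $r<1/a$, an agent at an open junction quits when her next two biases are $b$ and $a$.
So if $\tc$ is motivating for such a reward, all walks of the agent are safe.

As in~\cite{AK2}, the agent's walk will select a truth assignment and thereby determine which shortcuts need a fee.
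The new ingredient is feedback.
The shortcuts of one gadget serve as the lures of the next, so that a small loss is compounded while the original distances stay the same.

\begin{theorem}\label{thm:hard}
Fix $B$ with $b<1$ and $\varepsilon>0$.
It is NP-hard to distinguish $r(G,B^V)\le\kappa+1+\varepsilon$ from $r(G,B^V)\ge1/a$.
Hence it is NP-hard to approximate VPB-OPT for this $B$ within any ratio less than~$\Phi$.
\end{theorem}

\begin{proof}
We reduce from 3-SAT.
Let $\varphi$ be a formula with $m$ clauses.

\emph{The gadget.}
A gadget with lure $z$ has a \emph{track} consisting of $m\kappa$ consecutive rounds.
In each round the track passes one switch node per variable.
There it splits into two lanes, one per truth value, which merge again at the next switch or at the end of the track.
Each lane starts with a dummy node, and all connecting edges are free.

For every clause $C$, every set $S$ of $\kappa$ rounds and every literal $l\in C$ we create a \emph{chain} of $\kappa$ new blocks with lure $z$.
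In each round of $S$, one of these blocks is inserted in series into the lane that makes $l$ false.
The trap of each block has a single edge, of cost $1$, to the junction of the next block of the chain.
For the last block this edge leads to $t$.
For each pair $(C,S)$ we add an \emph{output}.
This is a trap with an edge of cost $1$ to the first junction of each chain that belongs to $(C,S)$.

\emph{The graph.}
We arrange gadgets in a tree with depths $0,\ldots,H$, where $H=\lceil(1+\tau)/a\rceil$.
The lure of the root is a trap with an edge of cost $1$ to $t$.
Each output of a gadget of depth less than $H$ is the lure of one child.
The outputs at depth $H$ are omitted.
All tracks are concatenated into one track from $s$ to $t$, with children before their parents.
The graph is acyclic: follow the track, and place each private trap directly after its junction, the outputs of a gadget directly before its track, and the lure of the root directly before $t$.
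As $\kappa$, $H$ and $\eta$ are constants, its size is polynomial.

\emph{Satisfiable formulas.}
Fix a satisfying assignment.
Let $W$ consist of $t$, all switches and all lanes that agree with the assignment, without their traps.
Each output has a chain that belongs to a true literal.
The junctions and traps of this chain lie outside $W$.
Therefore every lure has $x\le\kappa+1$.
Each node of $W\setminus\{t\}$ outside the corridors has a free edge into $W$.
Together with (\ref{eq:corup}) this gives $x\le\kappa+1+\eta/q$ on $W$.
Thus $r(W)\le\kappa+1+\eta/q+\eta/a$, which is at most $\kappa+1+\varepsilon$ for small $\eta$.

\emph{Unsatisfiable formulas.}
Take any $\tc$ and any $r<1/a$.
We show that the agent cannot reach $t$ on a safe walk, so that $\tc$ is not motivating.
Suppose that $Q$ is such a walk.
It follows the track and selects an assignment in every round of every gadget.

Consider a gadget of depth less than $H$ whose lure has $\td\ge M$, where $0\le M\le1/a$.
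We claim that one of its outputs has $\td\ge M+1/(1+\tau)$.
Each of the $m\kappa$ assignments violates a clause, so some clause $C$ is violated in a set $S$ of $\kappa$ rounds.
All junctions of all chains of $(C,S)$ then lie on $Q$ and are closed.
Let $v_\kappa,\ldots,v_1$ be the junctions of one such chain in track order, and let $v_0=t$.
For $e_i=M-\td(v_i)$, inequality (\ref{eq:block}) yields $e_i\le\max\{0,q(e_{i-1}-1)\}$.
Since $e_0=M$, induction gives $e_i\le\max\{0,\ q^i(M+q/b)-q/b\}$.
Using $M\le\tau/b$ and $q^\kappa\le1/(1+\tau)$ we obtain
\[
e_\kappa\le\frac1b\Bigl(\frac{\tau+q}{1+\tau}-q\Bigr)=\frac\tau{1+\tau}.
\]
So the output of $(C,S)$ has $\td\ge1+M-\tau/(1+\tau)$, which proves the claim.

We apply the claim repeatedly, starting at the root with $M=0$.
This yields a gadget of depth $H$ whose lure has $\td\ge1/a$.
As before, $Q$ passes through a block of this gadget.
By (\ref{eq:corlow}) the entry of its corridor has $\td\ge1/a>r$.
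The agent quits there, a contradiction.
\end{proof}

The reduction also applies to the random bias of Gravin et al.~\cite{GILP}.
If $\varphi$ is unsatisfiable and $r<1/a$, every run either ends prematurely or reaches a trap or an open junction.
From there, two suitable draws of the bias make the agent quit.

\begin{corollary}
Let the bias be drawn independently in each step from a known distribution on $B$ that gives probability at least $p>0$ to each of $a$ and $b$.
Theorem~\ref{thm:hard} remains true if the designer only needs the probability of quitting to be less than $p^2$.
\end{corollary}

\subsection{Hardness in Terms of the Graph Size}

The tree of gadgets is exponentially large in $1/a$.
To match the ratio $1+\sqrt n$ we need a graph with only about $1/a^2$ nodes.
We obtain it by averaging over the clauses instead of branching on them.
We also maintain a hierarchy of shortcuts, in which those that are expensive to build are rebuilt rarely.

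\begin{theorem}\label{thm:sqrt}
For every $\varepsilon>0$ it is NP-hard to approximate VPB-OPT within $n^{1/2-\varepsilon}$, even if $|B|=2$.
\end{theorem}

\begin{proof}
By H{\aa}stad's theorem~\cite{H}, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment satisfies at most a $0.9$ fraction of the clauses.
Let the formula have $N$ variables and $m$ clauses.
By repeating all clauses equally often, we may assume that $m$ is large and $m\ge20(N+1)$.
Fix an integer $K\ge\max\{2,2/\varepsilon\}$ and set
\[
I=K\lceil\log_2m\rceil,\qquad A=2^I,\qquad a=\eta=1/A,\qquad X=3mI+4.
\]
Choose a rational $b$ of polynomial size with $1/(2X)\le b^m\le1/X$, and let $B=\{a,b\}$.
Then $b>a$ for large $m$.
Also $mq\ge1-b^m\ge1/2$, so $\eta/q\le1$.

\emph{Layers.}
We build the graph backwards from $t$, so that new edges always point to older nodes.
We maintain a node $f$, called the \emph{front}, and a trap $z$.
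A \emph{layer} of length $\Delta$, whose \emph{input} is a trap $y$, adds the following parts.
\begin{enumerate}
\item $N$ levels of two nodes each, one per truth value of a variable.
Each node has free edges to $y$ and to both nodes of the next level.
On the last level the free edges lead to $y$ and $f$.
\item For each clause a trap, with edges of cost $1$ to the level nodes that make its literals false.
\item A path of $m$ \emph{test nodes} joined by free edges.
The $j$-th has a free edge to the trap of the $j$-th clause.
The last also has free edges to both nodes of the first level.
\item The \emph{output}, a trap with an edge of cost $1$ to the first test node.
\item A corridor of length $\Delta$ with lure $z$ whose exit is the first test node.
Its entry becomes the front.
\end{enumerate}

\emph{Phases.}
Initially $f=t$, and $z=y_I$ is a trap with an edge of cost $1$ to $t$.
We run phases $h=0,\ldots,A-1$.
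In phase $h$ we go through $i=I-1,\ldots,0$ and \emph{rebuild} $y_i$ if $2^i$ divides $h$.
To rebuild $y_i$, we add $m$ layers of length $3\cdot2^i$.
The first has input $y_{i+1}$, each further layer takes the previous output as its input, and the last output is the new $y_i$.
At the end of the phase, $z$ becomes a new trap with an edge of cost $2$ to $y_0$.
We then add a corridor of length $1$ with lure $z$ and exit $f$, whose entry becomes the front.
The final front is $s$.

For each $i$ there are $mA/2^i$ layers with $O(m+2^iA)$ nodes each.
Hence $A\le n=O(mIA^2)$.

\emph{Satisfiable formulas.}
Let $W$ consist of $t$, the corridors, the test nodes and the level nodes of a satisfying assignment.
We show, in the order of construction, that $x\le X$ on $W$ and that the output of a layer with input $y$ has $x\le x(y)+3$.
The second property gives $x(y_i)\le1+3m(I-i)$ and thus $x(z)\le X-1$.
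So (\ref{eq:corup}) proves the first property on corridors, and all other nodes of $W\setminus\{t\}$ have a free edge into $W$.

For the second property, note that each clause trap has an edge to a level node outside $W$.
It therefore has $x\le x(y)+1$.
By (\ref{eq:x}), the $j$-th test node from the end has $x\le x(y)+1+b^jX$.
Since $b^mX\le1$, the output has $x\le x(y)+3$.
We conclude that $r(W)\le X+1$.

\emph{Formulas that are far from satisfiable.}
Suppose that $\tc$ is motivating for some $r<A$, and let $Q$ be a walk with constant bias $b$.
It avoids all traps, so it visits every test node and one node of every level.
Consider a layer of length $\Delta$ that is added when
\[
\td(f)\ge h,\qquad\td(z)\ge h,\qquad\td(y)\ge h-D,\qquad\text{where }0\le D\le\Delta.
\]
Write $g(v)=\td(v)-(h-D)$.
Then $g(f)\ge D$ and $g(y)\ge0$.
Every path from parts 1--3 to $t$ passes $f$ or $y$, so $g\ge0$ on these parts.
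By (\ref{eq:basic}), each level or test node $v$ on $Q$ satisfies $g(v)\ge bg(u)$, where $u$ is its successor on $Q$.
Thus the level nodes on $Q$ have $g\ge b^ND$.
So does the trap of each clause violated by the assignment that $Q$ selects in this layer.
A test node of a violated clause, other than the last test node, therefore satisfies $g(v)\ge\min\{g(u),b^ND\}$.
At most $0.9m+1$ test nodes remain, and each loses a factor of at most $b$.
Hence the first test node has
\[
g\ge b^{N+1+0.9m}D\ge b^{0.95m}D\ge pD,\qquad\text{where }p=(2X)^{-0.95}.
\]
It follows that the output has $\td\ge h-(1-p)D$.
By (\ref{eq:corlow}), the new front again has $\td\ge h$.
As $X=O(m\log m)$, we have $(1-p)^m\le1/3$ for large $m$.
So $m$ consecutive layers reduce the deficit $D$ to at most $D/3$.

We now claim that $\td(f),\td(z)\ge h$ at the start of phase $h$, and that a trap $y_i$ built in phase $h$ has $\td(y_i)\ge h-2^i$.
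When $y_i$ is rebuilt and $i<I-1$, the current $y_{i+1}$ stems from phase $h$ or $h-2^i$.
By induction $\td(y_{i+1})\ge h-3\cdot2^i$.
For $i=I-1$ this holds because the right side is negative.
The analysis of the layers gives $\td(y_i)\ge h-2^i$ and preserves $\td(f)\ge h$.
Since $y_0$ is rebuilt in every phase, the new $z$ has $\td(z)\ge2+(h-1)$.
By (\ref{eq:corlow}) the new front has $\td\ge h+1$ as well.
This proves the claim.
After the last phase we get $\td(s)\ge A>r$, a contradiction.

The gap between the two cases is $A/(X+1)=\Omega(\sqrt n/(mI)^{3/2})$.
Because $n\ge m^K$, this exceeds $n^{1/2-\varepsilon}$ for large $m$.
\end{proof}

\subsection{The Price of Variability}

Theorem~\ref{thm:alg} compares its solution with $\mu\le r(G,\{a\})$, so its bounds also hold for $\Pi(B)$.
For a matching example we need a graph that is cheap for \emph{every} fixed bias in $B$.

\begin{theorem}\label{thm:price}
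If $b<1$, then $\Phi/2\le\Pi(B)\le11\Phi$.
For fixed $b<1$ and $\tau\to\infty$ it holds that $\Pi(B)=(1+o(1))\Phi$, uniformly in $B$.
If $b=1$, then $\Pi(B)=\tau$.
\end{theorem}

\begin{proof}
For $b<1$ only the lower bounds remain.
Take the graph of Theorem~\ref{thm:hard} for an unsatisfiable formula, so that $r(G,B^V)\ge1/a$.
Each node of the track has a free path to a lure or to $t$.
Hence $\mu\le\kappa+1+\eta/a$.
Albers and Kraft show that $r(G,\{\beta\})\le2\mu$ for all $\beta\in B$~\cite[proof of Theorem~1]{AK3}.
Letting $\eta\to0$ gives $\Pi(B)\ge\Phi/2$.

\emph{The sharp constant.}
Fix $\theta\in(q,1)$ and $\sigma>1$, and choose an integer $J\ge1$ with $b\theta^{J-1}+q/\theta\le1$.
Let $k$ be the least integer with $\theta^{k-1}\le a/2$, and let $H=\lceil2/a\rceil+1$ and $\eta=a$.
The start $s$ has an edge of cost $1$ to $t$ and a free edge into a track.
The track passes through blocks $(H,k),\ldots,(H,1),(H-1,k),\ldots,(1,1)$ and ends in $t$.
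The trap $z_{h,i}$ of block $(h,i)$ has an edge of cost $1$ to the junction of block $(h,i-1)$, or to $t$ if $i=1$.
The lure of this block is $z_{h-1,\min\{i+J,k\}}$.
Here all $z_{0,i}$ denote one trap with an edge of cost $1$ to $t$.

Suppose that $\tc$ is motivating for some $r<1/a$.
An agent with constant bias $a$ cannot take $(s,t)$, so she follows the track and all junctions are closed.
Let $M_h=\min\{h/2,1/a\}$.
We claim that
\[
\td(z_{h,i})\ge M_h(1-\theta^{i-1}).
\]
This is trivial if $h=0$ or $i=1$.
For the step from $i$ to $i+1$ let $M=M_{h-1}$.
Since $M\theta^{k-1}\le1/2$, the lure of block $(h,i)$ has $\td\ge M'$, where $M'=M(1-\theta^{i+J-1})-1/2$.
By the choice of $J$, both $M'$ and $bM'+qM(1-\theta^{i-1})$ are at least $M(1-\theta^i)-1/2$.
By (\ref{eq:block}) this bounds $\td$ at the junction of the block from below.
Hence $\td(z_{h,i+1})\ge M(1-\theta^i)+1/2\ge M_h(1-\theta^i)$, which proves the claim.
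The corridor of block $(H,k)$ now has $\td\ge1/a-1/2$ at its entry.
Thus $r(G,B^V)\ge1/a-1/2$.

Next fix $\beta\in B$.
If $\beta\ge1/k$, the edge $(s,t)$ shows that $r(G,\{\beta\})\le k$.
Otherwise we apply Proposition~\ref{prop:region} to the bias set $\{\beta\}$ and the region $W$ of all nodes that are not traps.
Let $X=\sigma k+1$.
We show by induction that $x(z_{h,i})\le\sigma i$ and that $x\le X$ on $W$.
The second statement follows from the first by (\ref{eq:corup}), as $\eta/(1-\beta)\le1$.
By (\ref{eq:x}), the entry of the corridor of block $(h,i)$ has
\[
x\le\sigma(i+J)+\eta+\beta X\le\sigma(i+J)+\sigma+1.
\]
Again by (\ref{eq:x}), the junction has $x\le\sigma i+(\sigma J+\sigma+1)/k$.
For large $\tau$, and hence large $k$, the last term is at most $\sigma-1$.
Then $x(z_{h,i+1})\le\sigma(i+1)$, as required.
So $r(G,\{\beta\})\le\sigma k+2$ for all $\beta\in B$.

Since $k=(1+o(1))\ln\tau/(-\ln\theta)$ and $1/a=\tau/b$, we obtain
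\[
\Pi(B)\ge\frac{1/a-1/2}{\sigma k+2}=(1-o(1))\frac{-\ln\theta}{\sigma b}\cdot\frac\tau{\ln\tau}.
\]
The claim follows by letting $\theta\to q$ and $\sigma\to1$.

\emph{The case $b=1$.}
A cheapest path is a region of value at most $d(s)/a\le\tau\mu$.
For the lower bound take a single corridor of length $1/a$ from $s$ to $t$, whose lure $z$ is a trap with an edge of cost $1$ to $t$.
Suppose that a reward $r<1/a$ is motivating.
An agent with constant bias $1$ follows a cheapest path under $c'$ and must avoid $z$.
So $\td(s)\ge1/a>r$, a contradiction.
On the other hand, a fixed bias $\beta\le1-\sqrt\eta$ needs a reward of at most $1+\sqrt\eta+\eta/a$ by (\ref{eq:corup}).
Any larger $\beta$ needs at most $1/\beta$ in the region $\{s,z,t\}$.
Both bounds tend to $1$ as $\eta\to0$.
\end{proof}

\begin{corollary}
Fix $b<1$ and assume ${\rm P}\ne{\rm NP}$.
As $\tau\to\infty$, both $\Pi(B)$ and the infimum of the ratios attainable for VPB-OPT in polynomial time are $(1+o(1))\frac{-\ln(1-b)}{b}\frac{\tau}{\ln\tau}$.
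\end{corollary}

\section{History-Dependent Fees}\label{sec:memory}

Our reductions rely on the agent's plans running into fees that were meant for her actual walk.
A designer who remembers the past can keep the two apart.

A \emph{history} is a path that starts at $s$.
The \emph{unfolding} $\hat G$ is the task graph whose nodes are the histories, where all histories ending in $t$ are identified with $t$.
Its edges extend a history by one edge of $G$ and inherit the cost of that edge.
\emph{History-dependent fees} are cost configurations of $\hat G$.
Let $\hat r(G,B)$ be the infimum of the rewards for which such fees can be motivating when the bias varies in $B$.

\begin{definition}
A scheme of \emph{one-time fines} assigns a fee to each edge of $G$, but collects only the first positive fee on the agent's path.
The agent takes this rule into account when she plans.
\end{definition}

\subsection{Computing Optimal Fees}

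\begin{theorem}\label{thm:dp}
For every $G$ and $B$, the value $\hat r(G,B)$ can be computed exactly in polynomial time.
For every rational $\varepsilon>0$, one-time fines that are motivating for the reward $\hat r(G,B)+\varepsilon$ exist and can be computed in polynomial time.
\end{theorem}

\begin{proof}
Fix a reward $r$.
We define values $D(v)$ on $G$ in reverse topological order, starting with $D(t)=0$.
Call $S\subseteq\Gamma(v)$ \emph{admissible} if $D$ is finite on $S$, some $u\in S$ satisfies $c(v,u)/a+D(u)\le r$, and $S$ contains $t$ whenever $\Gamma(v)$ does.
Let $F(v,S)$ be the value that (\ref{eq:x}) gives for $x(v)$ when $\Gamma(v)\cap W$ is replaced by $S$, and $x$ is replaced by $D$ on $S$ and by $d$ elsewhere.
Let $D(v)$ be the minimum of $F(v,S)$ over all admissible sets, attained by $S(v)$.
If no set is admissible, then $D(v)=\infty$.

By induction $D\ge d$.
We may therefore shrink an admissible set to the node $u$ above, a node that attains $L(v)$, and $t$ if present, without increasing $F(v,S)$.
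So only sets of size at most $3$ matter, and $D$ can be computed in polynomial time.

We claim that $\hat G$ has a region with $r(W)\le r$ if and only if $D(s)<\infty$.
Let $W$ be such a region.
We show by induction that $x(\pi)\ge D(v)$ for each history $\pi\in W$ that ends in $v$.
Let $S$ be the set of successors of $v$ that extend $\pi$ within $W$.
This set is admissible by the induction hypothesis and $r(W)\le r$.
As $x\ge d$ everywhere and (\ref{eq:x}) is monotone, $x(\pi)\ge F(v,S)\ge D(v)$.
In particular, $D(s)<\infty$.

Conversely, let $D(s)<\infty$.
Let $W$ consist of $t$ and all histories that only use edges $(v,w)$ with $w\in S(v)$.
A history outside $W$ has no extension in $W$ other than $t$.
Hence $x=d$ outside $W$, and by induction $x=D$ on $W$.
Admissibility gives $r(W)\le r$, which proves the claim.

Apply the construction of Proposition~\ref{prop:region} to this last region, with $\varepsilon/n$ in place of $\varepsilon$ and a fixed rule for ties.
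By induction, the distances and fees at a history in $W$ depend only on its last node $v$.
They can thus be computed on $G$.
The fee of $(v,w)$ is positive exactly if $w\notin S(v)$, and after such an edge no further fee is charged.
So these fees are one-time fines.

Finally, $\hat r(G,B)=\min_Wr(W)\le d(s)/a$ by Proposition~\ref{prop:region}.
Let $Z$ be the product of a common denominator of the costs, the numerator of $a$ and the $n$-th power of the denominator of $b$.
Paths in $\hat G$ have fewer than $n$ edges, so each $r(W)$ is an integer multiple of $1/Z$.
A binary search over these multiples finds $\hat r(G,B)$ in polynomial time.
\end{proof}

\subsection{The Price of Variability with Memory}

We now consider the ratio $\hat r(G,B)/\sup_{\beta\in B}\hat r(G,\{\beta\})$, in which the designer who knows the bias may use memory too.
As $G$ and $\hat G$ have the same minmax value, the denominator is at least $\mu$.

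\begin{theorem}\label{thm:memprice}
If $b<1$, then $\hat r(G,B)\le\mu/(1-b)$.
Hence the price of variability with memory is at most $1/(1-b)$.
For fixed $b$, its supremum over all task graphs converges to $1/(1-b)$ as $a\to0$.
\end{theorem}

\begin{proof}
Compute $D$ for $r=\mu/q$.
We show that $D(v)\le d(v)+br$ on a minmax path $P$, going backwards from $t$.
For an edge $(v,u)$ of $P$ we have $c(v,u)/a+D(u)\le\mu+br=r$.
So $S=\{u,t\}\cap\Gamma(v)$ is admissible, and $c(v,u)+bD(u)\le br$.
Let $w$ be the successor of $v$ on a cheapest path.
If $w\in S$, then $D(v)\le c(v,w)+D(w)\le d(v)+br$.
Otherwise $D(v)\le\max\{d(v),\,br+qd(w)\}\le d(v)+br$.
Thus $D(s)<\infty$, which proves the upper bound.

For the lower bound let $h=a/q<1$, and let $z$ be a node with a single edge of cost $h$ to $t$.
Connect $H$ modules in series from $s$ to $t$.
Each starts with a node that has two free edges.
One leads to $z$.
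The other leads into a plain path of total cost $1$, with edges of cost at most $a^2$, that ends at the next module or at $t$.

If a reward $r<1/q$ is motivating, the agent never visits $z$.
Apply (\ref{eq:basic}) in $\hat G$ along the walk with constant bias $b$.
The starts $v$ and $v'$ of consecutive modules satisfy $\td(v)\ge b(1+\td(v'))$, where $v'=t$ for the last module.
So the first plain path begins with $\td\ge1+b+\cdots+b^{H-1}$, and $\hat r(G,B)\ge(1-b^H)/q$.
In contrast, a fixed bias $\beta\ge h$ needs a reward of at most $1$ in the region $\{s,z,t\}$.
For a fixed bias $\beta<h$ the minmax value is at most $1+h+a$, so the first part gives $\hat r(G,\{\beta\})\le(1+h+a)/(1-h)$.
The claim follows as $H\to\infty$ and $a\to0$.
\end{proof}

\subsection{Partially Naive Agents}

So far the agent has been fully naive and has had no exponential discounting.
Neither assumption is needed for a loss that is independent of $\tau$.
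Let $\delta\in(0,1]$ be a known discount factor.
Following~\cite{OR,KOR}, an agent with bias $\beta$ and \emph{belief} $\hat\beta\ge\beta$ expects her future selves to have bias and belief $\hat\beta$.
She values an edge $(\pi,\pi')$ of $\hat G$ at $\beta\delta U_{\hat\beta}(\pi')-c'(\pi,\pi')$.
She takes a best edge, or quits if all values are negative.
Here $U_{\hat\beta}(t)=r$, and $U_{\hat\beta}(\pi)=\delta U_{\hat\beta}(\pi')-c'(\pi,\pi')$ for the edge taken by an agent whose bias and belief are both $\hat\beta$.
If that agent quits, then $U_{\hat\beta}(\pi)=-\infty$.
All ties are broken arbitrarily.
The case $\delta=\hat\beta=1$ is our previous model.

\begin{theorem}
Let $b<\hat b\le1$ and $\rho>\max\{2,\,\hat b/(\hat b-b)\}$.
Suppose that some history-dependent fees and a reward $r_0>0$ lead the agent with constant bias $a$ and belief $\hat b$ to $t$.
Then the reward $\rho r_0$ admits fees that motivate every agent whose bias and belief vary arbitrarily in $[a,b]\times[\hat b,1]$.
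These fees only need to remember whether the agent has left a fixed path.
Given $r_0$ and rational parameters, they can be computed in polynomial time.
\end{theorem}

\begin{proof}
On $G$ define $U^*(t)=r_0$ and
\[
U^*(v)=\max\{\delta U^*(w)-c(v,w)\mid w\in\Gamma(v),\ c(v,w)\le\hat b\delta U^*(w)\},
\]
where $\max\emptyset=-\infty$.
Finite values are non-negative, and for them we let $\varsigma(v)$ be a maximizer.
For the reward $r_0$ and any fees, induction gives $U_{\hat b}(\pi)\le U^*(v)$ whenever $\pi$ ends in $v$.
So the walk of the given agent is an $s$-$t$ path whose edges satisfy $c(v,u)\le a\delta U^*(u)$.
We find a path $P$ with this property by graph search.
Note that $U^*$ is finite on $P$.

Where $U^*$ is finite, define $U^+(t)=\rho r_0$ and $U^+(v)=\delta U^+(\varsigma(v))-c(v,\varsigma(v))$.
Then $U^+\ge\rho U^*$ and $U^+>0$.
We block an edge by charging more than $\rho r_0$.
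Once the agent has left $P$, the edges $(v,\varsigma(v))$ carry no fee and all others are blocked.
At such histories $U_{\hat\beta}=U^+$ for every $\hat\beta\ge\hat b$, provided that $U^*$ is finite.

While the agent has only followed $P$, the next edge $(v,u)$ of $P$ carries no fee.
If $w=\varsigma(v)$ differs from $u$, we set
\[
c'(v,w)=\hat b\delta\bigl(U^+(w)-U^*(w)\bigr).
\]
All other edges are blocked.
Since $\rho\ge2$, we have $c'(v,w)\ge\hat b\delta U^*(w)\ge c(v,w)$, so the fee is non-negative.
Moreover, $c'(v,w)\ge\hat b(1-1/\rho)\delta U^+(w)>b\delta U^+(w)$.
Hence no agent with bias at most $b$ leaves $P$.

It remains to show that she does not quit.
We claim that $U_{\hat\beta}\ge U^*$ along $P$ for all $\hat\beta\ge\hat b$, and argue backwards from $t$.
If $w=u$, only one edge is open and the claim follows from the induction hypothesis.
Otherwise an agent with bias and belief $\hat\beta$ values $(v,w)$ at
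\[
\hat\beta\delta U^+(w)-c'(v,w)\ge\hat\beta\delta U^*(w)\ge0.
\]
So she does not quit.
As $\hat\beta\le1$, the quantity $\hat\beta U_{\hat\beta}(v)$ is at least her value for the edge she takes.
Therefore $U_{\hat\beta}(v)\ge\delta U^*(w)\ge U^*(v)$, which proves the claim.
Consequently, every agent with $\beta\ge a$ and $\hat\beta\ge\hat b$ values the next edge $(v,u)$ of $P$ at no less than $a\delta U^*(u)-c(v,u)\ge0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} G.~A. Akerlof. Procrastination and obedience. \emph{American Economic Review} 81(2), 1991.
\bibitem{AK1} S.~Albers and D.~Kraft. Motivating time-inconsistent agents: A computational approach. \emph{Theory of Computing Systems} 63(3), 2019.
\bibitem{AK2} S.~Albers and D.~Kraft. On the value of penalties in time-inconsistent planning. \emph{ICALP}, 2017. arXiv:1702.01677.
\bibitem{AK3} S.~Albers and D.~Kraft. The price of uncertainty in present-biased planning. \emph{WINE}, 2017. arXiv:1708.07715.
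\bibitem{BDIS} T.~Belova, Y.~Dementiev, A.~Ignatiev and D.~Sagunov. Structural approach to guiding a present-biased agent. arXiv:2601.07763, 2026.
\bibitem{EFS} F.~Englmaier, M.~Fahn and M.~A. Schwarz. Long-term employment relations when agents are present biased. CESifo Working Paper 6159, 2016.
\bibitem{FS} F.~V. Fomin and T.~J.~F. Str{\o}mme. Time-inconsistent planning: Simple motivation is hard to find. \emph{AAAI}, 2020.
\bibitem{GZ} D.~Gottlieb and X.~Zhang. Long-term contracting with time-inconsistent agents. \emph{Econometrica} 89(2), 2021.
\bibitem{GILP} N.~Gravin, N.~Immorlica, B.~Lucier and E.~Pountourakis. Procrastination with variable present bias. \emph{EC}, 2016.
\bibitem{H} J.~H{\aa}stad. Some optimal inapproximability results. \emph{Journal of the ACM} 48(4), 2001.
\bibitem{HK} P.~Heidhues and B.~K\H{o}szegi. Exploiting na\"ivete about self-control in the credit market. \emph{American Economic Review} 100(5), 2010.
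\bibitem{KO} J.~Kleinberg and S.~Oren. Time-inconsistent planning: A computational problem in behavioral economics. \emph{EC}, 2014.
\bibitem{KOR} J.~Kleinberg, S.~Oren and M.~Raghavan. Planning problems for sophisticated agents with present bias. \emph{EC}, 2016.
\bibitem{L} D.~Laibson. Golden eggs and hyperbolic discounting. \emph{Quarterly Journal of Economics} 112(2), 1997.
\bibitem{OR} T.~O'Donoghue and M.~Rabin. Choice and procrastination. \emph{Quarterly Journal of Economics} 116(1), 2001.
\bibitem{T} P.~Tang, Y.~Teng, Z.~Wang, S.~Xiao and Y.~Xu. Computational issues in time-inconsistent planning. \emph{AAAI}, 2017.
\end{thebibliography}

\end{document}
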